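# Reflexivity and derived completeness of (co)connective dg algebras: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Booth, Goodbody and Opper proved that a dg algebra with finite-dimensional $H^0$ is reflexive exactly when it is derived complete, provided that it is connective, or coconnective with semisimple $H^0$. We give a short proof of both cases at once, over any field, using only basic facts about derived categories. We then show that both conditions are equivalent to finite-dimensionality of every cohomology group, and deduce their theorem on chains and cochains of spaces.

## 1. Introduction

Fix a field $k$. Gradings are cohomological and modules are right modules. For a dg algebra $A$, let $\mathcal D_{\rm fd}(A)\subset\mathcal D(A)$ consist of the modules with finite-dimensional total cohomology. For a dg category, this condition is imposed on each value of the module. An object *generates* a category if its thick closure is the whole category. Unadorned $\operatorname{Hom}$ means morphisms in the derived category.

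Following Kuznetsov and Shinder [KS], $A$ is **reflexive** if the evaluation functor
$$\mathrm{ev}\colon A^{\rm op}\longrightarrow \mathcal D_{\rm fd}\big(\mathcal D_{\rm fd}(A)^{\rm op}\big)$$
is a Morita equivalence. This functor sends the unique object to the forgetful functor from $\mathcal D_{\rm fd}(A)$ to complexes.

A dg $A$-module $M$ is also a module over $B=\operatorname{REnd}_A(M)^{\rm op}$. The algebra $A$ is **derived complete at $M$** if the action map $A\to\operatorname{REnd}_B(M)^{\rm op}$ is a quasi-isomorphism.

Call $A$ *connective* if $H^{>0}A=0$, and *positive* if $H^{<0}A=0$ and $H^0A$ is semisimple. Call it **admissible** if it is connective or positive and
$$\bar A:=H^0A/\operatorname{rad}H^0A$$
is finite-dimensional. Here rad is the Jacobson radical, so $\bar A$ is then semisimple. A dg module is *discrete* if its cohomology is concentrated in degree $0$. A **residue module** is a discrete module $S$ with $H^0S\cong\bar A$ as $H^0A$-modules. Lemma 1 below shows that it exists and is unique up to isomorphism.

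**Theorem A.** *An admissible dg algebra is reflexive if and only if it is derived complete at its residue module.*

When $H^0A$ is finite-dimensional, this is the main theorem of Booth, Goodbody and Opper [BGO]. It is announced in their abstract and is Theorem 9 of their introduction, whose theorems we number in order. They remark that a semiperfect $H^0A$ with finite-dimensional $\bar A$ would also suffice.

The lemmas used to prove Theorem A also determine when its conditions hold. Call $A$ *locally proper* if every $H^iA$ is finite-dimensional.

**Theorem B.** *A connective or positive dg algebra with finite-dimensional $H^0$ is reflexive if and only if it is locally proper.*

### Previous results

Proper connective dg algebras were shown to be reflexive in [KS] over perfect fields and in [G] over all fields.

The only earlier proof of the main theorem that I know is that of [BGO, §§2–3]. A formal "two-out-of-three" theorem reduces it to showing that $S$ generates both $\mathcal D_{\rm fd}(A)$ and $\mathcal D_{\rm fd}(B)$, where $B=\operatorname{REnd}_A(S)^{\rm op}$. For positive $A$, that proof uses the weight structure of Keller and Nicolás [KN] and several of its consequences, followed by:

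1. a Morita reduction to the case where $H^0A$ is a product of division algebras;
2. a bijection between simple $H^0A$-modules and indecomposable projective $H^0B$-modules;
3. a proof that $H^0B$ is semiperfect;
4. a count of Wedderburn factors to identify $\bar B$.

The connective case has a separate argument.

Local properness is known to imply derived completeness. This is [KN, Proposition 6.4] for positive algebras. For connective algebras it is due to Fushimi [F, Theorem 4.14], following Booth [B] in the augmented case. The "if" part of Theorem B is [BGO, Theorem 6], except that positive algebras are there also assumed to be smooth, or proper, or to have $H^1=0$. These assumptions can be removed by combining [BGO] with [KN].

### What is new

**The proof of Theorem A.** Steps 1–4 are replaced by one observation: if an endomorphism $x$ of $S$ is zero on cohomology, then $1+x$ is invertible. A version of this is used for indecomposable summands in step 3 of [BGO]. Applied to $S$ itself, it computes $\bar B$ immediately. It shows that admissible algebras are closed under $A\mapsto B$, so one generation lemma serves for both algebras and both cases.

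We quote no result of [BGO], [KN] or [F] in any proof. Two earlier arguments are retained and written out in full. These are the cell attachment in Lemma 1, due to [DGI] and [KN], and the formal reduction in Lemma 4, due to [BGO].

**The "only if" part of Theorem B** is new to my knowledge. We also give a direct proof of the "if" part, and deduce the topological theorem [BGO, Theorem 1] without the theory of reflexive coalgebras. The separate results of [BGO] on gluing, surfaces, Ginzburg algebras and commutative rings are not reproved here.

### Background used

Besides the existence of K-projective and K-injective resolutions, we use the following standard facts [BN, K1, K2].

* **Colimits.** Idempotents split in $\mathcal D(A)$. A sequence of maps has a homotopy colimit, whose cohomology is the colimit of the cohomologies. Every compatible family of maps out of the sequence factors through it.
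* **Truncation.** If $A$ is connective, cohomological truncation defines a t-structure on $\mathcal D(A)$, and $H^0$ identifies its heart with the category of $H^0A$-modules.
* **Morita theory.** Let $\mathcal C$ be a pretriangulated, idempotent complete dg category. A dg functor from a dg algebra $E$ to $\mathcal C$, with value $M$, is a Morita equivalence exactly when $E\to\mathcal C(M,M)$ is a quasi-isomorphism and $M$ generates $\mathcal C$. In that case $\operatorname{per}(E)\simeq\mathcal C$, and restriction $\mathcal D(\mathcal C)\to\mathcal D(E)$ is an equivalence.

## 2. Proof of Theorem A

Give a connective algebra the sign $\varepsilon=-1$ and a positive algebra the sign $\varepsilon=+1$. If both descriptions apply, either sign may be chosen. Put
$$\mathcal D_n(A)=\{X\in\mathcal D(A): H^{\varepsilon j}X=0\text{ for all }j<n\}.$$
Thus $A$ and all discrete modules lie in $\mathcal D_0(A)$.

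**Lemma 1 (lifting).** *Let $A$ be connective or positive, and let $Y$ be discrete.*

*(a) Every $H^0A$-module $V$ is isomorphic to $H^0$ of a discrete module $\widetilde V$.*

*(b) If $X\in\mathcal D_1(A)$, then $\operatorname{Hom}(X,Y)=0$.*

*(c) If $X\in\mathcal D_0(A)$, then*
$$H^0\colon\operatorname{Hom}(X,Y)\to\operatorname{Hom}_{H^0A}(H^0X,H^0Y)$$
*is surjective. It is bijective if $A$ is connective.*

*Proof.* For connective $A$, all three statements follow from truncation.

Let $A$ be positive. Every $H^0A$-module $V$ is a summand of a free module. Splitting the corresponding idempotent on a direct sum of copies of $A$ gives $P_V\in\mathcal D_0(A)$ with
$$H^0P_V=V,\qquad \operatorname{Hom}(P_V,Z)=\operatorname{Hom}_{H^0A}(V,H^0Z)\quad\text{for all }Z.$$

Given $Z\in\mathcal D_0(A)$, let $Z'$ be the cone of the tautological map
$$P=\bigoplus_{i\ge1}P_{H^iZ}[-i]\longrightarrow Z.$$
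This map is surjective on $H^{\ge1}$ and bijective on $H^1$, and $H^{\le0}P=0$. Hence $Z\to Z'$ is zero on $H^{\ge1}$ and bijective on $H^{\le0}$. Since $\operatorname{Hom}(P,Y)=0$, every map $Z\to Y$ extends to $Z'$. Therefore
$$Z_\infty=\operatorname{hocolim}(Z\to Z'\to Z''\to\cdots)$$
is discrete, $H^0Z_\infty=H^0Z$, and every map $Z\to Y$ factors through $Z_\infty$.

Taking $Z=P_V$ proves (a). If $X\in\mathcal D_1(A)$, then $X_\infty=0$, which proves (b). For (c), a homomorphism $H^0X\to H^0Y$ gives a map $P_{H^0X}\to Y$. The fibre of $P_{H^0X}\to X$ lies in $\mathcal D_1(A)$, so this map extends to $X$ by (b). ∎

By (c), an isomorphism between the cohomologies of two discrete modules lifts to an isomorphism in $\mathcal D(A)$. In particular, residue modules are unique.

**Lemma 2 (generation).** *The residue module $S$ of an admissible algebra $A$ generates $\mathcal D_{\rm fd}(A)$.*

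*More precisely, let $X\in\mathcal D_m(A)$ for some $m$, and suppose that $H^{\varepsilon j}X$ is finite-dimensional for $j<n$. Then there is a map $X_n\to X$ with $X_n\in\mathcal D_n(A)$ which is bijective on $H^{\varepsilon j}$ for $j\ge n$ and has cone in $\operatorname{thick}(S)$.*

*Proof.* If $T$ is a simple $H^0A$-module, then $\bar A\cong T\oplus T'$ for some $T'$. So $S\cong\widetilde T\oplus\widetilde{T'}$, and $\widetilde T\in\operatorname{thick}(S)$.

Induct on $\sum_{j<n}\dim H^{\varepsilon j}X$. If this is zero, take $X_n=X$. Otherwise let $j$ be least with $H^{\varepsilon j}X\ne0$, and choose a simple quotient $T$ of this module. By Lemma 1(c), the quotient map lifts to $X\to\widetilde T[-\varepsilon j]$. The fibre has the same cohomology as $X$, except that $H^{\varepsilon j}X$ is replaced by the kernel of the quotient map. Apply the induction hypothesis to the fibre and compose with its map to $X$. The cone of the composite lies in $\operatorname{thick}(S)$ by the octahedral axiom.

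If $X\in\mathcal D_{\rm fd}(A)$, then $X_n=0$ for large $n$, so $X\in\operatorname{thick}(S)$. Finally, $S\in\mathcal D_{\rm fd}(A)$ because $\bar A$ is finite-dimensional. ∎

**Lemma 3 (symmetry).** *Let $A$ be admissible of sign $\varepsilon$, with residue module $S$. Then $B=\operatorname{REnd}_A(S)^{\rm op}$ is admissible of sign $-\varepsilon$, and its residue module is again $S$.*

*Proof.* For $X\in\mathcal D_n(A)$, Lemma 1(b) gives
$$H^{-\varepsilon j}\operatorname{RHom}_A(X,S)=\operatorname{Hom}(X[\varepsilon j],S)=0\qquad(j<n).\tag{1}$$
Taking $X=S$ and $n=0$ shows that $B$ has cohomology in the required degrees.

By Lemma 1(c), the ring homomorphism
$$\pi\colon (H^0B)^{\rm op}=\operatorname{Hom}(S,S)\longrightarrow\operatorname{End}_{H^0A}(\bar A)=\bar A$$
is surjective. If $\pi(x)=0$, then $1+x$ induces the identity on $H^*S$ and so is invertible. The ideal $\ker\pi$ is therefore contained in the Jacobson radical. It equals the radical because $\bar A$ is semisimple.

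Thus $\bar B=\bar A^{\rm op}$. Its action on $H^0S=\bar A$ is by left multiplication, so $H^0S$ is free of rank one over $\bar B$. If $\varepsilon=-1$, then $\pi$ is bijective, so $H^0B$ is semisimple, as required. ∎

**Lemma 4 (unwinding the definition).** *Let $A$ be any dg algebra, let $M$ generate $\mathcal D_{\rm fd}(A)$, and put $B=\operatorname{REnd}_A(M)^{\rm op}$. Then $A$ is reflexive if and only if $A$ is derived complete at $M$ and $M$ generates $\mathcal D_{\rm fd}(B)$.*

*Proof.* Put $\mathcal C=\mathcal D_{\rm fd}(A)$. By Morita theory, $F\mapsto F(M)$ is an equivalence $\mathcal D(\mathcal C^{\rm op})\to\mathcal D(B)$. The objects on which a given $F$ has finite-dimensional total cohomology form a thick subcategory of $\mathcal C$. So the equivalence restricts to $\mathcal D_{\rm fd}(\mathcal C^{\rm op})\simeq\mathcal D_{\rm fd}(B)$.

It sends the forgetful functor to $M$. Hence it identifies $\mathrm{ev}$ with the functor $A^{\rm op}\to\mathcal D_{\rm fd}(B)$ given by the action of $A$ on $M$. This is a Morita equivalence exactly when the two stated conditions hold. ∎

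Lemma 4 contains the two-out-of-three theorem [BGO, Theorem 8], which says that any two of its three conditions imply the third.

**Proof of Theorem A.** By Lemma 3, both $A$ and $B$ are admissible with residue module $S$. By Lemma 2, $S$ generates both $\mathcal D_{\rm fd}(A)$ and $\mathcal D_{\rm fd}(B)$. Apply Lemma 4. ∎

## 3. Proof of Theorem B

By Theorem A, we must show that $A$ is derived complete at $S$ exactly when it is locally proper.

Replace $S$ by a K-injective resolution over $A\otimes_kB$. As $k$ is a field, it is then K-injective over both $A$ and $B$. Write $(-)^\vee$ for the complex of module maps into $S$, over $A$ or $B$ as appropriate. Let $\eta_X\colon X\to X^{\vee\vee}$ be evaluation, and put
$$C(X)=\operatorname{cone}(\eta_X).$$
This is a dg functor preserving quasi-isomorphisms, so it defines an exact functor on $\mathcal D(A)$. It has three properties.

* $C(A)=0$ exactly when $A$ is derived complete, since $\eta_A$ is the action map.
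* $C$ vanishes on $\operatorname{thick}(S)$. Indeed, the quasi-isomorphism $B\to S^\vee$ induces a quasi-isomorphism $S^{\vee\vee}\to B^\vee=S$, which is left inverse to $\eta_S$.
* $C$ sends $\mathcal D_n(A)$ into $\mathcal D_{n-1}(A)$. Indeed, (1) applied to $A$ and then to $B$ shows that $(-)^{\vee\vee}$ preserves $\mathcal D_n(A)$.

**Locally proper implies complete.** For every $n$, Lemma 2 gives a map $A_n\to A$ with $A_n\in\mathcal D_n(A)$ and cone in $\operatorname{thick}(S)$. Hence $C(A)\cong C(A_n)\in\mathcal D_{n-1}(A)$ for every $n$, and so $C(A)=0$.

**Complete implies locally proper.** Suppose $C(A)=0$, and assume inductively that $H^{\varepsilon j}A$ is finite-dimensional for $j<n$. Take $A_n\to A$ from Lemma 2 and put $X=A_n[\varepsilon n]\in\mathcal D_0(A)$. Then $\eta_X$ is a quasi-isomorphism. We must show that $V=H^0X\cong H^{\varepsilon n}A$ is finite-dimensional.

Write $(-)^\dagger$ for module maps into $H^0S$, over $H^0A$ or $H^0B$ as appropriate. By (1), $X^\vee\in\mathcal D_0(B)$. So Lemma 1(c), applied to $A$ and to $B$, gives surjections
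$$\alpha\colon H^0(X^\vee)\to V^\dagger,\qquad\beta\colon H^0(X^{\vee\vee})\to H^0(X^\vee)^\dagger.$$
Let $e\colon V\to V^{\dagger\dagger}$ be evaluation. Then
$$\beta\circ H^0(\eta_X)=\alpha^\dagger\circ e,$$
since both sides send $v$ to $f\mapsto H^0(f)(v)$. The left side is surjective and $\alpha^\dagger$ is injective. Hence $e$ is surjective.

Put $J=\operatorname{rad}H^0A$ and write $V/VJ=\bigoplus_{i\in I}T_i$ with each $T_i$ simple. Then $V^\dagger=\prod_iT_i^\dagger$, and each factor is nonzero because $T_i$ embeds in $H^0S$.

Suppose $I$ is infinite. Then $\prod_iT_i^\dagger\big/\bigoplus_iT_i^\dagger$ is a nonzero module over the semisimple algebra $\bar B$, so it has a nonzero map to $H^0S\cong\bar B$. Since $e$ is surjective, there is a $v\in V$ such that $e(v)$ is nonzero but vanishes on every $T_i^\dagger$. The vanishing forces every component of $v$ in $V/VJ$ to be zero. Thus $e(v)=0$, a contradiction.

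So $V/VJ$ is finite-dimensional. The ideal $J$ is finite-dimensional and nilpotent, and $VJ^r/VJ^{r+1}$ is a quotient of $(V/VJ)\otimes_kJ^r$. Hence $V$ is finite-dimensional. ∎

## 4. Chains and cochains

We use one classical fact, which is also an input to [BGO]. For every path connected pointed space $X$, the dg algebra $C^\bullet(X,k)$ is quasi-isomorphic to $\operatorname{REnd}_{C_\bullet(\Omega X,k)}(k)$; see [DGI, §4.22]. This involves no hypothesis on finiteness or on $\pi_1X$. Part (b) below is [BGO, Theorem 1].

**Corollary C.** *Let $X$ be a path connected space.*

*(a) $C^\bullet(X,k)$ is reflexive if and only if every $H^i(X,k)$ is finite-dimensional.*

*(b) Suppose that every $H_i(\Omega X,k)$ is finite-dimensional. Suppose also that $X$ is simply connected, or that $\pi_1X$ is a finite $p$-group with $p=\operatorname{char}k>0$. Then $C_\bullet(\Omega X,k)$ and $C^\bullet(X,k)$ are reflexive, and*
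$$\mathcal D_{\rm fd}(C_\bullet(\Omega X,k))\simeq\operatorname{per}(C^\bullet(X,k)),\qquad
\operatorname{per}(C_\bullet(\Omega X,k))\simeq\mathcal D_{\rm fd}(C^\bullet(X,k)).$$

*Proof.* The cochain algebra is positive with $H^0=k$, so (a) is a case of Theorem B.

For (b), the algebra $A=C_\bullet(\Omega X,k)$ is connective and locally proper. By Theorems A and B, it is reflexive and derived complete. The ring $H^0A=k[\pi_1X]$ is local with residue field $k$. Hence $S=k$ and $B^{\rm op}\simeq C^\bullet(X,k)$.

Since $A\to A':=\operatorname{REnd}_B(S)^{\rm op}$ is a quasi-isomorphism, so is the restriction map in
$$B\longrightarrow\operatorname{REnd}_{A'}(S)^{\rm op}\longrightarrow\operatorname{REnd}_A(S)^{\rm op}.$$
The composite is a quasi-isomorphism by the definition of $B$. So $B$ is derived complete at $S$, and hence locally proper by Theorems A and B. By (a), $C^\bullet(X,k)$ is reflexive.

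Finally, $S$ generates both $\mathcal D_{\rm fd}(A)$ and $\mathcal D_{\rm fd}(B)$. Morita theory gives
$$\mathcal D_{\rm fd}(A)\simeq\operatorname{per}(B^{\rm op}),\qquad \mathcal D_{\rm fd}(B)\simeq\operatorname{per}(A^{\rm op})\simeq\operatorname{per}(A)^{\rm op}.$$
Linear duality identifies $\mathcal D_{\rm fd}(B)^{\rm op}$ with $\mathcal D_{\rm fd}(B^{\rm op})$, which gives the stated equivalences. ∎
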